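\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\it Proof:}\ }
\newcommand{\qed}{\hfill$\square$\medbreak}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf Quantum Latin squares of every order $n\geq 6$\\ with all possible cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An $n\times n$ array of vectors in $\mathbb{C}^n$ is a quantum Latin square, or QLS$(n)$, if all its rows and columns are orthonormal bases. Its cardinality counts its entries up to global phase. The value $n+1$ never occurs. Every other value in $[n,n^2]$ is known to occur when $n\geq 6$ and $n\notin\{7,9,11,23\}$. We settle these four orders, using a construction that glues squares of orders $d$ and $d-1$ into one of order $2d-1$, together with direct constructions of order $7$. Thus, for every $n\geq 6$, a QLS$(n)$ with cardinality $c$ exists if and only if $c\in[n,n^2]\setminus\{n+1\}$. This completes the determination of the possible cardinalities in all orders.
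\end{abstract}

\section{Introduction}

Let $\HH_n=\mathbb{C}^n$, with computational basis $|0\rangle,\ldots,|n-1\rangle$. An $n\times n$ array of vectors of $\HH_n$ is a quantum Latin square of order $n$, briefly a QLS$(n)$, if all its rows and columns are orthonormal bases. Writing $|i\rangle$ for each symbol $i$ turns a classical Latin square into a QLS$(n)$. The notion is due to Musto and Vicary \cite{MV}, who used it to build unitary error bases.

A \emph{state} is a unit vector taken up to a factor $e^{\ii\theta}$. The \emph{cardinality} of a quantum Latin square, introduced by Paczos et al.\ \cite{PWRBZ}, is the number of states among its entries. Let $S(n)$ be the set of cardinalities of all QLS$(n)$s, and let $[a,b]$ be the set of integers from $a$ to $b$. Then $S(n)\subseteq[n,n^2]$, and classical squares give $n\in S(n)$.

The problem of finding $S(n)$ has been attacked in several steps. Zang et al.\ \cite{ZZTS} finished the case of maximal cardinality. For $m\geq2$, Zhang, Wang and Ji \cite{ZWJ} found $S(4m)$, and Zhang and Ji \cite{ZJ} found $S(6m)$. Zhang, Lv and Cao \cite{ZLC} then covered all orders $n\geq 8$ with three exceptions. The last values of order $6$ were supplied by Xu \cite{Xu} and by Das and Kumar \cite{DK}. We shall use the following results.

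\begin{lemma}[\cite{ZZTS,ZWJ}]\label{gap}
For every $n\geq 2$, $n+1\notin S(n)$.
\end{lemma}

\begin{theorem}[\cite{ZZTS}]\label{max}
For every $n\geq 4$, $n^2\in S(n)$.
\end{theorem}

\begin{theorem}[{see \cite{PWRBZ}, \cite[Section 1]{ZLC} and the references there}]\label{small}
$S(2)=\{2\}$, $S(3)=\{3\}$, $S(4)=\{4,6,8,16\}$ and $S(5)=\{5,7,12,21,24,25\}$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.1]{DK}, \cite[Theorem 1.2]{ZLC}}]\label{known}
If $n\geq 6$ and $n\notin\{7,9,11,23\}$, then $S(n)=[n,n^2]\setminus\{n+1\}$.
\end{theorem}

In this note we remove all four exceptions, so that $S(n)=[n,n^2]\setminus\{n+1\}$ for every $n\geq6$ (Theorem \ref{main}). Part of $S(n)$ was already known for these four orders; see \cite{ZZTS,ZLC}. We treat the whole range of each, and the four statements above are the only facts about cardinalities that we assume.

\section{Main result}

A nonzero vector placed in an array stands for its normalization. We identify an array $X$ with its set of states, so $|X|$ is its cardinality. For sets of integers, $I+J=\{i+j\colon i\in I,\ j\in J\}$.

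A (complex) Hadamard matrix is a square matrix with entries of modulus $1$ and orthogonal rows. Let $H$ and $K$ be Hadamard matrices of order $n$ with rows $h_i$ and $k_j$. Let $H*K$ be the array whose $(i,j)$ entry is the coordinatewise product of $h_i$ and $k_j$. Multiplication by a fixed $h_i$ or $k_j$ is unitary, which gives the following known construction. Xu \cite{Xu} applied it to permuted Hadamard matrices to obtain cardinalities of order $6$.

\begin{lemma}[{\cite[Section 3.2]{RV}}]\label{product}
The array $H*K$ is a QLS$(n)$.
\end{lemma}

Next we prescribe the overlap of two sets of states. Statements of this kind for $k\leq 2$ appear in \cite[Section 2]{ZLC}.

\begin{lemma}\label{overlap}
Let $A$ and $B$ be finite sets of states of $\HH_m$ containing orthonormal bases $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$, respectively. For each $k\in[0,m]\setminus\{m-1\}$, there is a unitary $U$ such that $Ub_i=a_i$ as states for $i\leq k$, and $A\cap UB=\{a_1,\ldots,a_k\}$.
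\end{lemma}

\proof We may assume $b_i=a_i$ for all $i$. In this basis let $G=\mathrm{U}(1)^k\times \mathrm{U}(m-k)$, a connected group. It contains all diagonal unitaries and $m-k\neq1$, so the only states fixed by all of $G$ are $a_1,\ldots,a_k$. The stabilizer of any other state $b\in B$ is a proper closed subgroup, and hence is nowhere dense in $G$. For $a\in A$, the set $\{U\in G\colon Ub=a\}$ is empty or a coset of this stabilizer. Choose $U\in G$ outside these finitely many sets. \qed

Let $C(d)$ be the set of cardinalities of QLS$(d)$s with \emph{constant diagonal}, that is, with the same state in all diagonal cells. Such squares were also used in \cite{DK}. The cyclic square $(|j-i\rangle)_{i,j\in\Z_d}$ shows that $d\in C(d)$. For $d\geq 3$, define
\begin{align*}
\cA(d)&=\{|X\cup Y|\colon X,Y \text{ are QLS$(d)$s with the same last row}\},\\
\cB(d)&=\{z+t-1-k\colon z\in S(d-1),\ t\in C(d),\ k\in[0,d-1]\setminus\{d-2\}\}.
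\end{align*}
Our gluing construction is a quantum form of the classical embedding of a Latin square of order $d-1$ in one of order $2d-1$.

\begin{lemma}\label{glue}
For $d\geq 3$, we have $\cA(d)+\cB(d)\subseteq S(2d-1)$. Moreover, $x+y-d\in\cA(d)$ for all $x,y\in S(d)$.
\end{lemma}

\proof The second assertion is Lemma \ref{overlap} with $k=m=d$, applied to the last rows of two squares.

For the first, write $\HH_{2d-1}=V\oplus W$ orthogonally, with $\dim V=d$ and $\dim W=d-1$. Let $X,Y$ be QLS$(d)$s over $V$ with common last row $(v_1,\ldots,v_d)$, and delete this row to get $X',Y'$. Let $Z$ be a QLS$(d-1)$ over $W$ with cardinality $z$. Let $T$ be a QLS$(d)$ with constant diagonal and cardinality $t$. Its $t-1$ off-diagonal states lie in the orthogonal complement of the diagonal state. By Lemma \ref{overlap}, we can identify that complement with $W$ so that exactly $k$ of them belong to $Z$. Replace the diagonal of $T$ by $v_1,\ldots,v_d$ to get $T'$, and put
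\[
M=\begin{pmatrix} Z & X'\\ (Y')^{\mathsf T} & T'\end{pmatrix}.
\]
The entries from $V$ in a row of $M$ form a row of $X$ or a column of $Y$. Those in a column of $M$ form a row of $Y$ or a column of $X$. In both cases the other entries form a row or column of $Z$, or the off-diagonal part of a row or column of $T$, and so are an orthonormal basis of $W$. Hence $M$ is a QLS$(2d-1)$, and $|M|=|X\cup Y|+z+t-1-k$. \qed

In the next lemma, the rows of an $n\times n$ array are labelled by the even elements of $\Z_{2n}$ and the columns by the odd ones. A cell is then a pair $\{k,l\}$ with $k-l$ odd.

\begin{lemma}\label{band}
For $n\in\{5,7\}$, the $4n$ cells $\{k,k+1\}$ and $\{k,k+3\}$, $k\in\Z_{2n}$, can be filled with $4n$ distinct states of $\HH_4$ so that every row and column receives an orthonormal basis.
\end{lemma}

\proof Let $\theta=2\pi/n$. Put in $\{k,k+1\}$ and $\{k,k+3\}$, respectively, the real vectors
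\begin{align*}
p_k&=\bigl(\alpha,\ (-1)^k\beta,\ \cos(k+\tfrac12)\theta,\ \sin(k+\tfrac12)\theta\bigr),\\
s_k&=\bigl(\gamma,\ (-1)^k\delta,\ \cos(k+\tfrac32)\theta,\ \sin(k+\tfrac32)\theta\bigr).
\end{align*}
The row or column labelled $k$ receives $p_{k-1},p_k,s_{k-3},s_k$. These are pairwise orthogonal exactly when
\begin{equation}\label{bandeq}
\beta^2-\alpha^2=\cos\theta,\quad \alpha\gamma+\beta\delta=-\cos\theta,\quad \alpha\gamma-\beta\delta=-\cos2\theta,\quad \delta^2-\gamma^2=\cos3\theta.
\end{equation}
For both values of $n$ we have $\cos3\theta<0<\cos\theta$ and $\cos2\theta\neq\pm\cos\theta$. Given $\alpha>0$, the first three equations are solved by
\[
\beta=\sqrt{\alpha^2+\cos\theta},\qquad \gamma=-\frac{\cos\theta+\cos2\theta}{2\alpha},\qquad \delta=\frac{\cos2\theta-\cos\theta}{2\beta}.
\]
Then $\delta^2-\gamma^2$ tends to $-\infty$ as $\alpha\to0$, and to $0$ as $\alpha\to\infty$. By continuity, some $\alpha$ satisfies the fourth equation too.

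All of $\alpha,\beta,\gamma,\delta$ are nonzero. So if $p_k$ and $p_l$ are proportional, they are equal, and $k\equiv l$ both modulo $2$ and modulo $n$. The same holds for $s_k$ and $s_l$. If $p_k$ and $s_l$ were proportional, the last two coordinates would force the factor to be $\pm1$. Then $\alpha^2=\gamma^2$ and $\beta^2=\delta^2$, and (\ref{bandeq}) would give $\cos\theta=\cos3\theta$, which is false. \qed

\begin{lemma}\label{diag}
For $d\in\{5,6,12\}$, we have $d^2-d+1\in C(d)$.
\end{lemma}

\proof For $d=5$, use Lemma \ref{band} and put $|4\rangle$ in the five remaining cells $\{k,k+5\}$. A permutation of the columns moves these cells to the diagonal.

For $d=6$, let $N$ be the circulant matrix with first row $(0,1,-1,-1,1)$. Then $N^2=5I-J$, where $J$ is the all-ones matrix. Border $N$ by a zero row and a zero column, and call the resulting rows $e_0=0,e_1,\ldots,e_5$. The difference of two distinct rows takes each value modulo $3$ twice. Using the entries as exponents of $e^{2\pi\ii/3}$ therefore gives a Hadamard matrix $H$, known as Tao's matrix \cite{TZ}. The square $H*\overline H$ has constant diagonal.

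Suppose that its cells $(i,j)$ and $(k,l)$ hold the same state. Because of the zero column, $e_i-e_j-e_k+e_l\equiv0\pmod3$. Let $w_r\in[-2,2]$ be the total coefficient of $e_r$ in this expression, and let $w=(w_1,\ldots,w_5)$. Then $wN\equiv0$, so $5w\equiv wJ$, and $w$ is constant modulo $3$. At least one coordinate of $w$ is zero, so $w=0$. Also $w_0=0$, since the six coefficients sum to zero. Thus either $(i,j)=(k,l)$, or $i=j$ and $k=l$. The cardinality is $31$.

For $d=12$, write $\HH_{12}=V\oplus W$ with orthogonal summands of dimension $6$. By Lemma \ref{overlap} with $k=1$, there are two copies $T_1,T_2$ of the preceding square over $V$ which have the same diagonal state and share no other state. By Theorem \ref{max} and Lemma \ref{overlap} with $k=0$, there are disjoint QLS$(6)$s $X,Y$ over $W$ with cardinality $36$. Then $\left(\begin{smallmatrix}T_1&X\\ Y&T_2\end{smallmatrix}\right)$ is a QLS$(12)$ with constant diagonal and cardinality $61+72=133$. \qed

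\begin{lemma}\label{three}
For $n\in\{9,11,23\}$, we have $[n,n^2]\setminus\{n+1\}\subseteq S(n)$.
\end{lemma}

\proof Since $n\in S(n)$, it suffices to cover $[n+2,n^2]$. We apply Lemma \ref{glue} with $n=2d-1$.

Let $d=5$. The numbers $x+y-5$ with $x,y\in S(5)$ show that
\[
\{5,12,19,26,31,37,40,43,44,45\}\subseteq\cA(5).
\]
Taking $z\in\{4,6,8,16\}$, $t\in\{5,21\}$ and $k\in\{0,1,2,4\}$ gives $[6,12]\cup[22,28]\cup[34,36]\subseteq\cB(5)$. The interval $[11,81]$ is now covered by
\begin{align*}
\{5,12,19,26,31,37,44\}+[6,12]&=[11,56],\\
\{31,37,44\}+[22,28]&=[53,72],\\
\{37,40,43,45\}+[34,36]&=[71,81].
\end{align*}

Let $d\in\{6,12\}$. By Theorem \ref{known}, we may take $x\in[d+2,d^2]$ and $y\in\{d,d^2-1,d^2\}$, which gives $[d+2,2d^2-d]\subseteq\cA(d)$. The choice $(z,t,k)=(d-1,d,d-1)$ gives $d-1\in\cB(d)$. By Theorem \ref{max} and Lemma \ref{diag}, we may also choose $(z,t,k)=((d-1)^2,d^2-d+1,0)$, so $2d^2-3d+1\in\cB(d)$. Hence $S(n)$ contains
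\[
[2d+1,2d^2-1]\cup[2d^2-2d+3,4d^2-4d+1]=[n+2,n^2],
\]
as required. \qed

We turn to order $7$. Here gluing reaches $36$, and the values from $37$ to $48$ need direct constructions.

\begin{lemma}\label{low}
$[9,36]\subseteq S(7)$.
\end{lemma}

\proof Let $A$ be a QLS$(2)$ over a plane of $\HH_4$, and let $B,B'$ be disjoint QLS$(2)$s over its orthogonal complement. The square $\left(\begin{smallmatrix}A&B\\ B'&A\end{smallmatrix}\right)$ shows that $6\in C(4)$. Taking $z=3$, $t\in\{4,6\}$ and $k\in\{0,1\}$, we get $[5,8]\subseteq\cB(4)$. The numbers $x+y-4$ with $x,y\in\{4,8,16\}$ give $\{4,8,12,16,20,28\}\subseteq\cA(4)$.

To see that $24\in\cA(4)$, consider, for $|u|=1$, the Hadamard matrices
\[
H_u=\begin{pmatrix}1&u&-1&-u\\ 1&-u&-1&u\\ 1&-1&1&-1\\ 1&1&1&1\end{pmatrix},\qquad
K=\begin{pmatrix}1&-1&\ii&-\ii\\ 1&-1&-\ii&\ii\\ 1&1&-1&-1\\ 1&1&1&1\end{pmatrix}.
\]
The two squares $H_u*K$ with $u\in\{\ii,e^{\pi\ii/4}\}$ have the same last row. Their entries are the products of six different rows of the matrices $H_u$ with the four rows of $K$, and all have first coordinate $1$. Whether the third coordinate of a product is real determines the second coordinate of the row of $K$. The second coordinate of the product then determines which of the six rows was used, and hence also the row of $K$. So the $24$ products are distinct states.

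By Lemma \ref{glue}, $S(7)$ contains $\{4,8,12,16,20,24,28\}+[5,8]=[9,36]$. \qed

The next two lemmas divide the cells between two orthogonal subspaces, as was done for order $6$ in \cite{Xu}.

\begin{lemma}\label{even}
$\{38,40,42\}\subseteq S(7)$.
\end{lemma}

\proof Call a cyclic sequence $(a_m)_{m\in\Z_\ell}$ of states of $\HH_3$ an \emph{$\ell$-gon} if consecutive terms are orthogonal. Let $b_m$ be the state orthogonal to $a_{m-1}$ and $a_m$. The following table lists $a_0,\ldots,a_{\ell-1}$ and $b_1,\ldots,b_\ell$ for three examples. In each, the $2\ell$ states are distinct.
\[
\begin{array}{c|c|l}
\ell=5&a&(1,0,0),\ (0,1,0),\ (1,0,1),\ (1,1,-1),\ (0,1,1)\\
&b&(0,0,1),\ (1,0,-1),\ (-1,2,1),\ (2,-1,1),\ (0,1,-1)\\ \hline
\ell=6&a&(1,0,0),\ (0,1,0),\ (1,0,1),\ (1,1,-1),\ (1,2,3),\ (0,3,-2)\\
&b&(0,0,1),\ (1,0,-1),\ (-1,2,1),\ (5,-4,1),\ (-13,2,3),\ (0,2,3)\\ \hline
\ell=7&a&(1,0,0),\ (0,1,0),\ (1,0,1),\ (1,1,-1),\ (1,2,3),\ (1,-2,1),\ (0,1,2)\\
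&b&(0,0,1),\ (1,0,-1),\ (-1,2,1),\ (5,-4,1),\ (4,1,-2),\ (5,2,-1),\ (0,2,-1)
\end{array}
\]
Inserting $b_m$ between $a_{m-1}$ and $a_m$ turns an $\ell$-gon into an $(\ell+1)$-gon without changing the set of all $a$'s and $b$'s. So there are $7$-gons for which this set has size $10$, $12$ and $14$.

Write $\HH_7=\HH_4\oplus\HH_3$, and fill $28$ cells with distinct states of $\HH_4$ by Lemma \ref{band}. The empty cells are $\{5m,5(m+1)\}$ and $\{5m,5(m+7)\}$ for $m\in\Z_{14}$. Given a $7$-gon, put $a_m$ in the former and $b_m$ in the latter, with subscripts modulo $7$. The row or column labelled $5m$ receives the basis $a_{m-1},a_m,b_m$ of $\HH_3$. We obtain QLS$(7)$s with cardinalities $28+10$, $28+12$ and $28+14$. \qed

\begin{lemma}\label{odd}
$\{37,39\}\subseteq S(7)$.
\end{lemma}

\proof We shall fill $35$ cells with distinct states of $\HH_5$, and the other cells with two or four states of the complementary plane. Index the coordinates of $\HH_5$ by $t\in\Z_5$. Let $\zeta=e^{2\pi\ii/5}$, and define unitaries $D,R$ by $(Du)_t=\zeta^tu_t$ and $(Ru)_t=u_{-t}$. Put $\varphi=(1+\sqrt5)/2$, $\psi=1/\varphi$, and
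\[
(c_0,c_1,c_2)=(1,\psi,-\varphi),\qquad (q_0,q_1,q_2)=(1,-\varphi,\psi).
\]
Thus $c_t=\zeta^t+\zeta^{-t}$ and $q_t=\zeta^{2t}+\zeta^{-2t}$ for $t=1,2$.

\smallskip
\emph{Step 1: the constants.} The polynomial $\nu^3-5\nu^2+1$ has a root $\nu$ between $4.95$ and $4.96$. Put
\[
\mu=\frac{5\nu(2\nu+1)}{6\nu^2-1},\qquad \rho_0=\frac{3-\mu}{1+\nu},\qquad \rho_1=\frac{3\varphi+\mu}{\varphi+\nu\psi^3},\qquad \rho_2=\frac{3\psi-\mu}{\psi+\nu\varphi^3}.
\]
Then $1.84<\mu<1.85<3\psi$, and so $0<\rho_0<1$, $2.39<\rho_1<2.41$ and $\rho_2>0$. The definition of $\rho_t$ can be rewritten as
\begin{equation}\label{rho}
q_t(3-\rho_t)=\mu+\nu c_t^2\rho_t/q_t\qquad(t=0,1,2).
\end{equation}
We claim that
\begin{equation}\label{sums}
\rho_0+2\rho_1+2\rho_2=5,\qquad q_0\rho_0+q_1\rho_1+q_2\rho_2=-2\mu.
\end{equation}
The denominators of $\rho_1$ and $\rho_2$ have product $\Delta=\nu^2+7\nu+1$, and
\[
\Delta(\rho_1+\rho_2)=6+21\nu+\mu(4\nu-1),\qquad \Delta(\varphi\rho_1-\psi\rho_2)=3+33\nu+\mu(7\nu+2).
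\]
After multiplying by $(1+\nu)\Delta$ and substituting $\nu^3=5\nu^2-1$, the two equations (\ref{sums}) become
\[
\mu(7\nu^2-\nu-3)=5(4\nu^2-7\nu-3),\qquad \mu(18\nu^2-3)=15\nu(2\nu+1).
\]
The second is the definition of $\mu$. The first then follows from
\[
(6\nu^2-1)(4\nu^2-7\nu-3)-\nu(2\nu+1)(7\nu^2-\nu-3)=(10\nu+3)(\nu^3-5\nu^2+1)=0.
\]

\emph{Step 2: two orthogonal bases.} The form $Q(u)=\sum_{t=0}^2q_tu_t^2$ on $\mathbb{R}^3$ has signature $(2,1)$. Let $r_t=\sqrt{\rho_t}$ and $w_t=c_tr_t/q_t$. Sum (\ref{rho}) over $t$, using $q_0+q_1+q_2=0$ and (\ref{sums}). This gives $2\mu=3\mu+\nu Q(w)$, so $Q(w)=-\mu/\nu<0$. Hence there is a $Q$-orthogonal basis $f,g,w$ with $Q(f)=Q(g)=\mu$. For this basis,
\[
\mu\,\mathrm{diag}(q_0,q_1,q_2)^{-1}=ff^{\mathsf T}+gg^{\mathsf T}-\nu ww^{\mathsf T}.
\]
Comparing diagonal entries and using (\ref{rho}), we find $f_t^2+g_t^2=3-\rho_t$. Therefore $v=(f+\ii g)/\sqrt2$ satisfies
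\begin{equation}\label{veq}
\sum_{t=0}^2c_tr_tv_t=0,\qquad \sum_{t=0}^2q_tv_t^2=0,\qquad r_t^2+2|v_t|^2=3,
\end{equation}
and $v,\bar v$ are linearly independent.

Extend $r$ and $v$ to vectors of $\HH_5$ by $r_{-t}=r_t$ and $v_{-t}=v_t$. By (\ref{sums}) and (\ref{veq}), the vectors $r,Dv,D^{-1}\bar v$ are orthogonal, each of squared norm $5$. Their span $\Sigma$ is closed under complex conjugation, so $\Sigma^\perp$ has a real orthonormal basis $h,h'$. By (\ref{veq}), $h_t^2+(h'_t)^2=1-3/5$ for every $t$. Thus $x=\sqrt{5/2}\,(h+\ii h')$ has all coordinates of modulus $1$, and $x\perp\bar x$. With $y=Rx$, the lists
\begin{equation}\label{bases}
(r,\ Dv,\ D^{-1}\bar v,\ x,\ \bar x),\qquad (r,\ D^{-1}v,\ D\bar v,\ y,\ \bar y)
\end{equation}
are orthogonal bases of $\HH_5$, the second being the image of the first under $R$.

\smallskip
\emph{Step 3: the square.} Label the rows and columns by $\Z_5\cup\{\infty,\infty'\}$. For $i\in\Z_5$, set
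\[
\begin{array}{lll}
L_{i,i}=D^{2i}r,& L_{i,i+1}=D^{2i+1}v,& L_{i,i-1}=D^{2i-1}\bar v,\smallskip\\
L_{i,\infty}=D^{2i}x,& L_{i,\infty'}=D^{2i}\bar x,& L_{i,i+2}=|5\rangle,\smallskip\\
L_{\infty,i}=D^{2i}y,& L_{\infty',i}=D^{2i}\bar y,& L_{i,i-2}=|6\rangle.
\end{array}
\]
Fill the remaining $2\times2$ corner with a QLS$(2)$ over the span of $|5\rangle,|6\rangle$. The entries from $\HH_5$ in row $i$ and in column $i$ are the images of the two bases (\ref{bases}) under $D^{2i}$. In a row or column labelled $\infty$ or $\infty'$, they are the five vectors $D^{2i}u$ for some $u$ with all $|u_t|=1$, and these are orthogonal. Hence $L$ is a QLS$(7)$. It has two states outside $\HH_5$ if the corner uses $|5\rangle,|6\rangle$, and four if the corner uses $|5\rangle\pm|6\rangle$.

\smallskip
\emph{Step 4: the count.} Each of $r,v,\bar v,x,\bar x,y,\bar y$ is nonzero in coordinates $0$ and $1$, so its orbit under $D$ consists of five states. It remains to show that the seven orbits are different. All seven vectors have the same norm. The modulus of coordinate $0$ is less than $1$ for $r$, greater than $1$ for $v,\bar v$, and equal to $1$ for the other four. If $D^kv$ were proportional to $\bar v$, then $v_1=v_{-1}\neq0$ would force $k\equiv0\pmod 5$, contrary to the independence of $v,\bar v$. Up to conjugation and $R$, we need only compare $D^kx$ with $\bar x$, $y$ and $\bar y$.

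The sum of $uu^*$ over the first basis in (\ref{bases}) is $5I$. Its $(1,-1)$ entry gives
\[
2\,\mathrm{Re}(x_1/x_{-1})=-\rho_1+\tfrac12\varphi(3-\rho_1).
\]
By the bounds on $\rho_1$, this lies strictly between $-2$ and $-\varphi$. So $x_1/x_{-1}$ is not a tenth root of unity. But if $D^kx$ is proportional to $\bar x$, then $(x_1/x_{-1})^2=\zeta^{-2k}$, and if it is proportional to $y$, then $x_1/x_{-1}=\zeta^{-k}$. Both cases are excluded.

Finally, suppose that $D^kx$ is proportional to $\bar y$. Then $\zeta^{kt}x_tx_{-t}$ is independent of $t$, so $k\equiv0\pmod 5$. Thus $x,\bar x$ and $y,\bar y$ span the same plane, and $R\Sigma=\Sigma$. It follows that $\Sigma$ contains
\[
r,\qquad (D+D^{-1})v,\qquad (D+D^{-1})\bar v,\qquad (D-D^{-1})v.
\]
The middle two are independent, since $D+D^{-1}$ is invertible, and they are orthogonal to $r$. The first three are fixed by $R$, while the last is nonzero and is negated by $R$. So the four vectors are independent, contrary to $\dim\Sigma=3$. Hence $L$ has $35$ states in $\HH_5$, and $|L|$ is $37$ or $39$ according to the choice of the corner. \qed

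The remaining values come from Lemma \ref{product} and two known kinds of Hadamard matrices of order $7$: those attached to the Fano plane, and Petrescu's family \cite{Pet}. See \cite{TZ} for both.

\begin{lemma}\label{fano}
$\{41,43,46\}\subseteq S(7)$.
\end{lemma}

\proof Let $\xi=(-3+\ii\sqrt7)/4$. It has modulus $1$, and it is not a root of unity because $\xi+\bar\xi=-3/2$ is not an algebraic integer. Given a Fano plane $\mathcal F$ on $\{1,\ldots,7\}$, let $H_{\mathcal F}$ have one row for each line $B$, equal to $\xi$ on $B$ and to $1$ elsewhere. Distinct rows have inner product $3+2(\xi+\bar\xi)=0$, so $H_{\mathcal F}$ is Hadamard.

Let $\mathcal F,\mathcal F'$ be Fano planes on these points with $s\geq1$ common lines. The entry of $H_{\mathcal F}*\overline{H}_{\mathcal F'}$ in the cell $(B,B')$ has exponent vector $\mathbf 1_B-\mathbf 1_{B'}$, where $\mathbf 1_B$ is the indicator vector of $B$. These vectors have coordinate sum zero, so two entries are the same state exactly when their exponent vectors agree.

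For distinct cells $(B,B')$ and $(C,C')$, agreement means $\mathbf 1_B-\mathbf 1_C=\mathbf 1_{B'}-\mathbf 1_{C'}\neq0$. In a Fano plane the symmetric difference of two lines is the complement of a third. So the pairs $B\setminus C=B'\setminus C'$ and $C\setminus B=C'\setminus B'$ split the complement of a common line $\ell$.

Conversely, take a common line $\ell$ and one of the three splittings of its complement into two pairs. The lines of $\mathcal F$ through the two pairs meet in a point $u\in\ell$, and those of $\mathcal F'$ meet in a point $u'\in\ell$. This gives two cells with exponent vector $\mathbf 1_{\{u\}}-\mathbf 1_{\{u'\}}$. Hence exactly $3s$ unordered pairs of cells agree.

The zero vector occurs in $s$ cells and accounts for $\binom s2$ of these pairs. A nonzero vector $\mathbf 1_{\{u\}}-\mathbf 1_{\{u'\}}$ determines $\ell$, and then $u$ determines the splitting, so it accounts for just one pair. The cardinality is therefore
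\[
49-(s-1)-\Bigl(3s-\binom s2\Bigr),
\]
which is $46$, $41$, $43$ for $s=1,3,7$. To realize these values of $s$, obtain $\mathcal F'$ from $\mathcal F$ by permuting the three points of one line by a $3$-cycle, a transposition or the identity, respectively. \qed

\begin{lemma}\label{petrescu}
$\{44,45,47,48\}\subseteq S(7)$.
\end{lemma}

\proof For real $a$, let $e_1,\ldots,e_7$ be the rows, read modulo $6$, of
\[
E(a)=\begin{pmatrix}
2+a&5+a&0&4&4&2&0\\
5+a&2+a&4&0&4&2&0\\
0&4&2-a&5-a&2&4&0\\
4&0&5-a&2-a&2&4&0\\
4&4&2&2&5&0&0\\
2&2&4&4&0&5&0\\
1&1&1&1&1&1&0
\end{pmatrix}.
\]
Replace each entry $t$ by $e^{\pi\ii t/3}$ to get a matrix $P(a)$. For $i\neq j$, the coordinates of $e_i-e_j$ split into two pairs of the form $\{t,t+3\}$ and one triple of the form $\{t,t+2,t+4\}$. So $P(a)$ is Hadamard. We need the following differences, written without the final zero.
\[
\begin{array}{l@{\qquad}l}
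e_1-e_2=(3,3,2,4,0,0)& e_1-e_5=(4+a,1+a,4,2,5,2)\\
e_3-e_4=(2,4,3,3,0,0)& e_1-e_6=(a,3+a,2,0,4,3)\\
e_5-e_6=(2,2,4,4,5,1)& e_1-e_7=(1+a,4+a,5,3,3,1)\\
e_5-e_7=(3,3,1,1,4,5)& e_2-e_5=(1+a,4+a,2,4,5,2)\\
e_6-e_7=(1,1,3,3,5,4)& e_2-e_6=(3+a,a,0,2,4,3)\\
& e_2-e_7=(4+a,1+a,3,5,3,1)
\end{array}
\]
Fix $a=\sqrt2$ and $b=\sqrt3$. The eleven vectors above and their negatives are distinguished from one another by their first three coordinates. Every other nonzero difference involves $a$ in the fourth coordinate.

Let $K$ be a Hadamard matrix with exponent rows $f_1,\ldots,f_7$, each ending in $0$. Distinct cells $(i,j)$ and $(i',j')$ of $P(a)*K$ hold the same state exactly when
\begin{equation}\label{match}
e_i-e_{i'}\equiv f_{j'}-f_j\pmod 6.
\end{equation}
The numbers $1,a,b$ are linearly independent over $\mathbb{Q}$. So in the first three cases below both sides of (\ref{match}) must be free of $a$ and $b$, and only the left-hand list is relevant.

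(i) Let $K=P(b)$. The only coincidences are between $(i,j)$ and $(j,i)$ for the five pairs $\{i,j\}$ in the left-hand list. The cardinality is $44$.

(ii) Let $K=\overline{P(b)}$. The only coincidences are between $(i,i)$ and $(j,j)$ for the same five pairs. The seven diagonal cells hold three states, and the cardinality is $45$.

(iii) Let $K$ be $P(b)$ with columns $5$ and $6$ interchanged. The first three coordinates are untouched, so a difference satisfies (\ref{match}) exactly when it is fixed by the interchange. This leaves $\pm(e_1-e_2)$ and $\pm(e_3-e_4)$. The coincidences are between $(1,2)$ and $(2,1)$, and between $(3,4)$ and $(4,3)$. The cardinality is $47$.

(iv) Let $K$ be $P(a)$ with columns $4$ and $5$ interchanged. The right side of (\ref{match}) has no $a$ in the fourth coordinate, and the left side has none in the fifth. So both sides come from the eleven listed vectors and their negatives. As in (iii), the difference must be fixed by the interchange, which leaves only $\pm(e_1-e_7)$. The one coincidence is between $(1,7)$ and $(7,1)$, and the cardinality is $48$. \qed

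We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\geq6$. A QLS$(n)$ with cardinality $c$ exists if and only if $c\in[n,n^2]\setminus\{n+1\}$.
\end{theorem}

\proof Necessity follows from $S(n)\subseteq[n,n^2]$ and Lemma \ref{gap}. For $n\neq7$, sufficiency follows from Theorem \ref{known} and Lemma \ref{three}. For $n=7$, a classical square gives $c=7$, Lemma \ref{low} gives $c\in[9,36]$, Lemmas \ref{even}--\ref{petrescu} give $c\in[37,48]$, and Theorem \ref{max} gives $c=49$. \qed

By Theorem \ref{small}, the bound $n\geq6$ cannot be lowered. Theorems \ref{small} and \ref{main} together determine $S(n)$ for every $n\geq 2$.

\end{document}
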